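\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}
\newtheorem{nota}[thm]{Notation}

\newcommand{\TT}[1]{\mathtt{#1}}
\newcommand{\BB}[1]{\mathbb{#1}}
\newcommand{\p}{\mathbin{\scriptstyle\bullet}}
\newcommand{\flow}{\leftharpoonup}
\newcommand{\sflow}{\leftrightharpoons}
\newcommand{\ptensor}{\mathbin{\dot\otimes}}
\newcommand{\lang}{\mathcal L}
\newcommand{\W}{\overline W}
\newcommand{\CC}{\mathbf C}
\newcommand{\Sobs}{$\mathfrak S$-observation}
\newcommand{\Log}{\textnormal{\textsc{Logspace}}}
\newcommand{\NLog}{\textnormal{\textsc{NLogspace}}}
\newcommand{\CeqL}{\mathrm{C_{=}L}}
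\newcommand{\ModL}[1]{\mathrm{Mod}_{#1}\mathrm L}
\newcommand{\GapL}{\mathrm{GapL}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\rej}{rej}

\begin{document}
\title{Unification and Counting in Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubert and Bagnol characterized \Log{} and \NLog{} by nilpotency in the
unification algebra, using programs built from permutations with all
coefficients equal to $1$. We relax both restrictions. Programs may be
\emph{weakly balanced}, a condition that covers the permutation programs and the
balanced programs of earlier work and also allows unbounded counters.
Coefficients may lie in any commutative semiring.

We determine the class of languages recognized for every such semiring. It
consists of the finite intersections of languages from those classes among
\NLog, $\CeqL$ and $\ModL p$ that are selected by explicit conditions on the
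semiring. Complex coefficients give exactly $\CeqL$, even for partial isometries,
and deterministic programs give \Log. The upper bound rests on a polynomial bound
on the index of nilpotency.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Implicit Complexity and Geometry of Interaction}
An implicit characterization describes a complexity class by the shape of the
programs that are allowed, with no mention of time or memory. In geometry of
interaction, programs and data are elements of an algebra, and a computation
terminates when their product is nilpotent. Girard~\cite{Gir12} proposed to obtain
complexity classes by confining the programs, called \emph{observations}, to a
subalgebra. The question is then which languages each subalgebra recognizes.

\subsection*{Unification}
The unification algebra~\cite{Gir95} consists of complex linear combinations of
rewriting rules on first-order terms. Aubert and Bagnol~\cite{AB18} studied its
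\Sobs s, which change a finite state and permute a list of pointers. They proved
that those whose coefficients all equal $1$ recognize exactly \NLog, and that the
isometric ones among them recognize exactly \Log. With Pistone and
Seiller~\cite{ABPS14}, they obtained the same classes from \emph{balanced}
observations, whose rules never change the depth of a variable.

In both cases one finds a finite set of terms that is stable under the rules and
searches it for a cycle. This method fails if terms can grow. It also fails if
coefficients can cancel, and the computational meaning of negative coefficients
is left open in the conclusion of~\cite{AB18}.

\subsection*{Counting in Logarithmic Space}
Counting classes are defined from the difference between the numbers of accepting
and rejecting runs of a logarithmic space machine. Testing whether it is zero
gives $\CeqL$~\cite{AO96}, which contains \NLog{} and has singularity of integer
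matrices as a complete problem. Testing it modulo a prime $p$ gives
$\ModL p$~\cite{BDHM92}. We will see that these classes account for everything
that commuting coefficients can contribute.

\subsection*{Contribution and Outline of the Article}
We attach to each commutative semiring $K$ a set of \emph{types}
$T(K)\subseteq\{+,0,2,3,5,\dots\}$ (Definition~\ref{def-types}). We put
$\CC_+=\NLog$, $\CC_0=\CeqL$, and $\CC_p=\ModL p$ for $p$ prime.

\begin{mainthm}
Let $K$ be a non-zero commutative semiring. For a language $L$, the following are
equivalent:
\begin{enumerate}
\item $L$ is recognized by a weakly balanced observation over $K$;
\item $L$ is recognized by an \Sobs{} over $K$;
\item $L$ is a finite intersection of languages from $\bigcup_{t\in T(K)}\CC_t$.
\end{enumerate}
The deterministic observations of either kind recognize exactly \Log.
\end{mainthm}

Here are some instances.
\begin{center}
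\begin{tabular}{ll}
Coefficients & Languages recognized\\ \hline
Booleans $\BB B$, $\BB N$, $\BB R_{\ge0}$, tropical semiring & \NLog\\
$\BB Z$, $\BB Q$, $\BB R$, $\BB C$ & $\CeqL$\\
any field of characteristic $p>0$ & $\ModL p$\\
$\BB Z/6\BB Z$ & $L\cap L'$ with $L\in\ModL2$, $L'\in\ModL3$\\
$\BB B\times\BB Z/2\BB Z$ & $L\cap L'$ with $L\in\NLog$, $L'\in\ModL2$
\end{tabular}
\end{center}
The results of~\cite{AB18,ABPS14} belong to the first line. Even there our
soundness statement is stronger, because a weakly balanced observation may use any
number of unbounded counters, with zero tests, copies and equality tests.

Section~\ref{sec-algebra} defines weak balance and reduces arbitrary coefficients
to fields and Booleans. Section~\ref{sec-words} introduces words and observations
and bounds the index of nilpotency. Section~\ref{sec-logspace} proves the Main
Theorem. It then shows that partial isometries over a subring of $\BB C$ closed
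under conjugation recognize either \Log{} or $\CeqL$, and that replacing counters
by stacks leads to undecidable languages.

\section{The Unification Algebra over a Semiring}\label{sec-algebra}

\subsection{Flows and Wirings}

\begin{nota}
Terms are built from variables and a countable signature with infinitely many
symbols of each arity. The signature contains a constant $\star$ and an infix
binary symbol $\p$, bracketed to the right. Semirings are commutative, and their
morphisms preserve $0$ and $1$. The letter $K$ always denotes a semiring, and
$\BB B=\{0,1\}$ is the one where $1+1=1$.
\end{nota}

\begin{defi}[flows]
A \emph{flow} $t\flow u$ consists of a \emph{head} $t$ and a \emph{body} $u$ with
$\var(t)\subseteq\var(u)$, up to renaming of variables. It acts on closed terms as
the partial function $\theta u\mapsto\theta t$. If $t\flow u$ and $v\flow w$ share
no variable and $u,v$ have a most general unifier $\theta$, their \emph{product}
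is $\theta t\flow\theta w$. It acts as the composite of the two partial functions.
\end{defi}

This is the definition of~\cite{ABPS14}. The flows of~\cite{AB18} are those with
$\var(t)=\var(u)$, which we call \emph{reversible}.

\begin{defi}[wirings]
A \emph{wiring} over $K$ is a finite formal $K$-linear combination of flows. The
product is extended bilinearly, and the action is extended to the free $K$-module
on closed terms, undefined results counting as $0$. The tensor product is the
bilinear extension of $(t\flow u)\ptensor(v\flow w)=t\p v\flow u\p w$, for flows
sharing no variable. A wiring $F$ is
\begin{itemize}
\item \emph{nilpotent} if some power of $F$ is $0$;
\item \emph{deterministic} if it maps each closed term to a scalar multiple of a
closed term;
\item \emph{concrete} if its non-zero coefficients equal $1$;
\item \emph{isometric} if it is a concrete sum of reversible flows in which no two
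heads, and no two bodies, have a common instance.
\end{itemize}
\end{defi}

By the flows of $F$ we mean those with a non-zero coefficient. In spite of
cancellations, a wiring that acts as zero is zero.

\begin{lem}[faithfulness]\label{lem-faithful}
If $F\neq0$, then $F(v)\neq0$ for some closed term $v$.
\end{lem}

\begin{proof}
Choose a body $u$ of $F$ that is not a strict instance of another one. Let $\gamma$
send its variables to distinct constants absent from $F$. If $\gamma u$ is an
instance of a body $u'$, then so is $u$, hence $u'$ is a renaming of $u$. The flows
of $F$ that apply to $\gamma u$ can therefore be written $t\flow u$ with distinct
heads $t$. The terms $\gamma t$ are distinct, so $F(\gamma u)\neq0$.
\end{proof}

\subsection{Balance and Counters}

A wiring is \emph{balanced}~\cite{ABPS14} if, within each flow, all the occurrences
of a variable have the same depth. We replace depth by a more flexible measure,
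which ignores one unary symbol.

\begin{defi}[weak balance]\label{def-weak}
A \emph{levelling} consists of a unary symbol $\TT s$ and of integers
$\delta(\ell,\TT f,i)>\ell$, one for each $\ell\in\BB N$, each symbol
$\TT f\neq\TT s$ and each argument place $i$ of $\TT f$. It assigns \emph{levels}
to the nodes of a term as follows. The root has level $0$. Below a node of level
$\ell$ labelled $\TT s$, the child has level $\ell$. Below a node of level $\ell$
labelled $\TT f\neq\TT s$, the $i$-th child has level $\delta(\ell,\TT f,i)$.

A wiring is \emph{weakly balanced} if there is a levelling such that, in each of
its flows, all the occurrences of a variable in the head and the body have the same
level.
\end{defi}

\begin{exas}
A balanced wiring is weakly balanced: take $\delta(\ell,\TT f,i)=\ell+1$ and a
symbol $\TT s$ that does not occur in it. If we read $\TT s^j(\star)$ as the number
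$j$, the flows
\begin{gather*}
\TT s(x)\p y\flow x\p y,\qquad x\p y\flow\TT s(x)\p y,\qquad
\star\p y\flow\star\p y,\\
x\p x\flow x\p y,\qquad x\p x\flow x\p x
\end{gather*}
perform an increment, a decrement, a zero test, a copy and an equality test. Thus
every Minsky machine is a weakly balanced wiring. The wiring $\TT s(x)\flow x$
leaves no non-zero finite-dimensional space invariant, so the finite separating
spaces of~\cite{AB18,ABPS14} are not available here.
\end{exas}

\subsection{Coefficients}

\begin{defi}[types]\label{def-types}
The set $T(K)$ contains
\begin{itemize}
\item the type $+$ if $K$ is not a ring, that is, if $1$ has no additive inverse;
\item the type $0$ if some $a\in K$ has an additive inverse and none of
$a,2a,3a,\dots$ is nilpotent;
\item the prime $p$ if, for some $a\in K$, the element $pa$ is nilpotent and $a$ is
not.
\end{itemize}
\end{defi}

\begin{exas}
The only type of an integral domain is its characteristic. The types of
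$\BB Z/m\BB Z$, for $m\ge2$, are the prime divisors of $m$. A non-zero semiring in
which $a+b=0$ forces $a=b=0$ has only the type $+$. This includes
$\BB N[-\sqrt2]\cong\BB N[\sqrt2]$, so a negative coefficient does not always
produce cancellations.
\end{exas}

A morphism $\chi$ of semirings acts on wirings coefficient by coefficient, and this
action preserves products.

\begin{prop}[reduction of coefficients]\label{prop-coeff}
Every finite subset of $K$ lies in a subsemiring $K_0$ that has finitely many
morphisms $\chi_i\colon K_0\to E_i$ with the following properties.
\begin{enumerate}
\item For each $i$, either $E_i=\BB B$ and $+\in T(K)$, or $E_i$ is a field whose
characteristic is in $T(K)$.
\item A wiring $F$ over $K_0$ is nilpotent if and only if every $\chi_i(F)$ is.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K_0$ be generated by the subset, together with $-1$ if $K$ is a ring. Let $V$
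be the set of elements of $K_0$ with an additive inverse in $K_0$. It is an ideal
and an abelian group. Write $\mu(x)$ for multiplication by $x\in K_0$ on $V$, and
$R$ for the subring of $\mathrm{End}(V)$ generated by these maps. The ring $R$ is
commutative and finitely generated. Hence it has finitely many minimal primes, and
their intersection is its set of nilpotent elements. We take as the $\chi_i$
\begin{itemize}
\item all the morphisms $K_0\to\BB B$, of which there are finitely many;
\item the maps $K_0\to\mathrm{Frac}(R/\mathfrak p)$ induced by $\mu$, for the
minimal primes $\mathfrak p$ that do not contain $\mu(V)$.
\end{itemize}

(1) A morphism $K_0\to\BB B$ cannot exist if $-1\in K_0$, so its existence implies
$+\in T(K)$. Now let $\chi$ come from $\mathfrak p$, and pick $v\in V$ with
$\chi(v)\neq0$. In characteristic $0$ no positive multiple of $v$ is nilpotent, so
$0\in T(K)$. In characteristic $p>0$, pick $e\in R\setminus\mathfrak p$ lying in all
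the other minimal primes. Then $pe$ lies in every minimal prime, so $p^je^j=0$ for
some $j\ge1$. The element $a=e^j(v)$ of $V$ satisfies $p^ja=0$, so $pa$ is
nilpotent. Since $\mu(a)=e^j\mu(v)\notin\mathfrak p$, the element $a$ is not
nilpotent. Thus $p\in T(K)$.

(2) We first show that an element $a$ sent to $0$ by every $\chi_i$ is nilpotent.

Suppose that no power of $a$ is in $V$. Write $x\le y$ when $x+z=y$ for some
$z\in K_0$. Then $V$ is a downward closed ideal that avoids $1,a,a^2,\dots$, and
Zorn's lemma gives a maximal such ideal $I$. If $x,y\notin I$, maximality yields
$a^i\le u+rx$ and $a^j\le u'+r'y$ with $u,u'\in I$ and $r,r'\in K_0$. Multiplying,
we get $a^{i+j}\le u''+rr'xy$ with $u''\in I$, so $xy\notin I$. The indicator
function of $K_0\setminus I$ is therefore a morphism to $\BB B$. It sends $a$ to
$1$, a contradiction.

So $a^i\in V$ for some $i\ge1$. Then $\mu(a)$ lies in the minimal primes that
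contain $\mu(V)$, and it lies in the others by hypothesis. Hence $\mu(a)^j=0$ for
some $j$, and $a^{i+j}=\mu(a)^j(a^i)=0$.

Now assume that every $\chi_i(F)$ is nilpotent. Some power $F^j$ is sent to $0$ by
all the $\chi_i$, so its finitely many coefficients are nilpotent. As they commute,
all their long enough products vanish, and $F^j$ is nilpotent. The converse is
clear.
\end{proof}

\section{Words, Observations and Nilpotency}\label{sec-words}

\subsection{Representing Computation: Words and Observations}

We use the encoding of words from~\cite{AB18}. Fix a finite alphabet $\Sigma$ of
constants, two directions $\TT l$ and $\TT r$, an infinite set of \emph{position
constants} and an infinite set of \emph{state constants}. All these constants are
distinct from each other and from $\star$. We abbreviate
$(t\flow u)+(u\flow t)$ to $t\sflow u$.

\begin{defi}[word representation]
Let $W=\TT c_1\cdots\TT c_n$, let $\TT c_0=\star$, and let $\TT p_0,\dots,\TT p_n$
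be distinct position constants. With indices modulo $n+1$, we set
\[
\W=\sum_{i=0}^n\;(\TT c_i\p\TT r\p x)\p(\TT p_i\p y)\sflow
(\TT c_{i+1}\p\TT l\p x)\p(\TT p_{i+1}\p y).
\]
\end{defi}

This wiring is isometric. It is weakly balanced for every levelling, because $x$
and $y$ stay in place.

\begin{defi}[observations]
An \emph{observation} over $K$ is a wiring $\phi$ over $K$ in which no position
constant occurs. It recognizes the language
\[
\lang(\phi)=\{W\in\Sigma^*\mid\phi\W\text{ is nilpotent}\}.
\]
An \emph{\Sobs} is a linear combination of flows
$(\TT c'\p\TT d'\p\TT q'\flow\TT c\p\TT d\p\TT q)\ptensor[\sigma]$. Here
$\TT c,\TT c'\in\Sigma\cup\{\star\}$, the constants $\TT d,\TT d'$ are directions,
$\TT q,\TT q'$ are states, and for $\sigma\in\mathfrak S_N$
\[
[\sigma]=x_1\p\cdots\p x_N\p y\flow x_{\sigma(1)}\p\cdots\p x_{\sigma(N)}\p y.
\]
\end{defi}

A permutation of the position constants induces an automorphism that fixes $\phi$,
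so $\lang(\phi)$ does not depend on the choice of the $\TT p_i$.

An \Sobs{} is usually not balanced, but it is always weakly balanced. Indeed, let
$N$ bound the size of its permutations, and take $\delta(\ell,\p,2)=\ell+1$ and
$\delta(\ell,\p,1)=\max(\ell,N)+1$. Then every $x_i$ has level $N+1$, and $y$ does
not move.

\subsection{Bounding Computation: The Index of Nilpotency}\label{sec-index}

Throughout this subsection, $F$ is a weakly balanced wiring with at most $m$
distinct function symbols. We let $h\ge1$ be larger than all the levels, depths and
arities that occur in $F$, and we put $k=1+h+\dots+h^h$. The \emph{skeleton} of a
term is what remains when all the occurrences of $\TT s$ are erased.

\begin{defi}[computation space]
Fix $k$ constants absent from $F$. Let $X$ be the set of closed terms that are built
from these constants, $\TT s$ and the symbols of $F$, and in which every node of
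level at least $h$ is labelled by $\TT s$ or by a constant.
\end{defi}

The set $X$ is infinite. Its skeletons, however, have height at most $h$, hence at
most $k$ nodes, and there are at most $(m+k+1)^k$ of them.

\begin{lem}[separation]\label{lem-sep}
The flows of $F$ map $X$ into $X$. If $F^B(v)=0$ for all $v\in X$, then $F^B=0$.
\end{lem}

\begin{proof}
The nodes of a head have level less than $h$, and the term substituted for a
variable keeps its levels when it passes from the body to the head. This proves the
first claim.

Choose distinct constants $\TT g_v$ absent from $F$, one for each closed term $v$.
Define maps $\tau_\ell$ on closed terms by
\begin{align*}
\tau_\ell(\TT s(v))&=\TT s(\tau_\ell v),\\
\tau_\ell(\TT f(v_1,\dots,v_r))&=
\TT f(\tau_{\delta(\ell,\TT f,1)}v_1,\dots,\tau_{\delta(\ell,\TT f,r)}v_r)
&&\text{if $\ell<h$ and $\TT f\neq\TT s$ occurs in $F$},\\
\tau_\ell(v)&=\TT g_v&&\text{otherwise}.
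\end{align*}
By induction on terms, each $\tau_\ell$ is injective.

Let $t\flow u$ be a flow of $F$, and let $\ell(x)$ be the level of the variable $x$
in it. For a closing substitution $\theta$, put $\theta'x=\tau_{\ell(x)}(\theta x)$.
Then $\tau_0(\theta u)=\theta'u$ and $\tau_0(\theta t)=\theta't$. Conversely, suppose
that $\tau_0v$ is an instance of $u$. Then $v$ carries the same symbols as $u$ at
the non-variable nodes of $u$. Its subterms at two occurrences of $x$ have the same
image under $\tau_{\ell(x)}$, so they are equal. Hence $v$ is an instance of $u$.

Thus the injection $\tau_0$ commutes with the flows of $F$, and $F^B(v)=0$ if and
only if $F^B(\tau_0v)=0$. The term $\tau_0v$ contains at most $k$ of the constants
$\TT g_w$, and renaming them injectively turns it into an element of $X$.
Lemma~\ref{lem-faithful} concludes the proof.
\end{proof}

We now view $F$ as a counter machine. A term of $X$ is determined by its skeleton
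$\alpha$ and its \emph{counters} $x_i$, where $x_i$ is the number of symbols $\TT s$
directly above the node $i$ of $\alpha$. We add an index $\circ$ with $x_\circ=0$.

Consider a flow of $F$ whose body has counters $c_i$ and whose head has counters
$d_j$. It applies to $(\alpha,x)$ exactly when $\alpha$ is an instance of the
skeleton of the body and the nodes $i,i'$ of that skeleton satisfy:
\begin{itemize}
\item $x_i=c_i$, if $i$ carries a function symbol;
\item $x_i\notin\{0,\dots,c_i-1\}$, if $i$ carries a variable;
\item $x_i-c_i=x_{i'}-c_{i'}$, and $x_{iw}=x_{i'w}$ for all proper descendants $iw$
of $i$ in $\alpha$, if $i$ and $i'$ carry the same variable.
\end{itemize}
The skeleton of the result depends only on $\alpha$ and the flow. Its counters have
the form $d_j$, $x_i-c_i+d_j$ or $x_{iw}$. So for each flow and each skeleton we
have
\begin{itemize}
\item a \emph{guard}, which is a Boolean combination of equations $x_i=x_l+c$ with
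$|c|\le h$;
\item an \emph{update} $y_j=x_{\pi(j)}+e_j$ with $|e_j|\le h$, where
$\pi(\circ)=\circ$ and $e_\circ=0$.
\end{itemize}
To describe counters that are very far apart, we let them take infinite values.

\begin{defi}[generalized terms]
A \emph{value} is a formal sum $\omega_r+e$, with \emph{root} $r\in\BB N$ and
\emph{offset} $e\in\BB Z$. We set $\omega_0=0$ and require $e\ge0$ when $r=0$.
Values with different roots are unequal and at infinite distance. A
\emph{generalized term} is the skeleton of a term of $X$ with a value at each node.
Its \emph{rank} is the number of distinct non-zero roots that occur in it.
\end{defi}

The guards and updates define an action of the flows of $F$ on generalized terms.
This action never creates a non-zero root. The generalized terms of rank $0$ are the
elements of $X$.

Let $B\ge1$. Two generalized terms are \emph{$B$-equivalent} if they have the same
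skeleton and satisfy the same equations $x_i=x_l+c$ with $|c|\le2hB$.

\begin{lem}[locality]\label{lem-local}
Let $v$ and $v'$ be $B$-equivalent. A sequence $\vec f$ of $B$ flows of $F$ applies
to $v$ if and only if it applies to $v'$. When it does, the coefficient of
$\vec f(v)$ in $F^B(v)$ equals the coefficient of $\vec f(v')$ in $F^B(v')$.
\end{lem}

\begin{proof}
After $b$ steps, each counter has the form $x_i+e$, where $|e|\le hb$ and $i,e$
depend only on the initial skeleton and on the flows used. The applicability of
$\vec f$ is therefore a Boolean combination of equations $x_i=x_l+c$ with
$|c|\le2hB$. So is the statement that two sequences give the same result. The two
coefficients are thus sums over the same set of sequences.
\end{proof}

Given $v$ and $B$, join two indices (including $\circ$) when their values are at
distance at most $2hB$. We call the connected components \emph{clusters}. Each
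cluster has a single root and diameter at most $2hBk$. By moving the clusters that
do not contain $\circ$, we get two generalized terms that are $B$-equivalent to $v$:
\begin{itemize}
\item in $v^\infty$, each of these clusters receives a non-zero root of its own;
\item in $v^0$, the $r$-th of these clusters receives the root $0$ and is translated
so that its least value is $3hB(k+1)r$.
\end{itemize}
The term $v^0$ belongs to $X$, and its counters are at most $3hB(k+1)^2$. We call the
terms of $X$ that satisfy this bound \emph{$B$-small}.

\begin{thm}[polynomial index]\label{thm-index}
For each $h$ there is a polynomial $D=D(m)\ge1$, with coefficients in $\BB N$, such
that the following are equivalent for every $F$ as above over a field or over
$\BB B$:
\begin{enumerate}
\item $F$ is nilpotent;
\item $F^D(v)=0$ for every $D$-small term $v$;
\item $F^D=0$.
\end{enumerate}
\end{thm}

\begin{proof}
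A wiring over $\BB B$ can be read as a concrete wiring over $\BB Q$ without changing
any of the three statements. So we work over a field $E$.

By Lemma~\ref{lem-local} applied to $v$ and $v^0$, if $F^B$ vanishes on the $B$-small
terms then it vanishes on all generalized terms. With Lemma~\ref{lem-sep}, this gives
(2)$\Rightarrow$(3). The implication (3)$\Rightarrow$(1) is trivial.

Assume (1). By the same remark, $F$ acts nilpotently on generalized terms. Consider
the statement
\[
P(j,B)\colon\quad\text{$F^B$ maps every generalized term to a combination of terms of
rank less than $j$.}
\]
The statement $P(k+1,1)$ holds. We show that for $0\le j\le k$, the statement
$P(j+1,B)$ implies $P(j,2B+d)$, where
\[
d=(m+k+1)^k\,\bigl((k+1)(2hB(k+1)+1)\bigr)^k.
\]
After $k+1$ applications we obtain $P(0,D)$ for a polynomial $D$, and (2) follows.

Assume $P(j+1,B)$. Let $M$ be the vector space spanned by the generalized terms whose
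non-zero roots are exactly $1,\dots,j$. Let $G\colon M\to M$ apply $F$ and delete the
terms of rank less than $j$. A lost root never comes back, so $G^b(v)$ is the part of
rank $j$ of $F^b(v)$. In particular $G$ is nilpotent.

Call a generalized term \emph{tight} if any two of its values with the same root
(including $x_\circ$) are at distance at most $2hB(k+1)$. We claim that $G^B(M)$ lies
in the span of the tight terms.

Let $v\in M$ be a generalized term, and let $w=\vec f(v)$ have a non-zero coefficient
in $G^B(v)$. Write the values of $w$ as $y_i=x_{\pi(i)}+e_i$ with $|e_i|\le hB$, by
composing the updates of $\vec f$. By Lemma~\ref{lem-local}, $\vec f(v^\infty)$ has a
non-zero coefficient in $F^B(v^\infty)$. By $P(j+1,B)$ it has rank at most $j$. This
means that the image of $\pi$ meets at most $j+1$ clusters of $v$, counting the
cluster of $\circ$. On the other hand $w$ has rank $j$, so this image meets each of
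the $j+1$ roots $0,\dots,j$ of $v$. It therefore meets exactly one cluster for each
root. If $y_i$ and $y_l$ have the same root, then $\pi(i)$ and $\pi(l)$ are in the
same cluster, and $|y_i-y_l|\le2hBk+2hB$. This proves the claim.

For $1\le r\le j$, let $z_r$ add $1$ to all the values with root $r$. These
translations commute with the flows, and they define a free action of $\BB Z^j$ on
the basis of $M$. Hence $M$ is a free module over the integral domain
$A=E[z_1^{\pm1},\dots,z_j^{\pm1}]$, and $G$ is $A$-linear. A tight term can be
translated so that all its offsets lie in $[0,2hB(k+1)]$. So the tight terms form at
most $d$ orbits.

Extend the scalars to the fraction field of $A$. The module $M$ embeds in the
resulting vector space, and there the image of $G^B$ has dimension at most $d$. As $G$
is nilpotent, this dimension drops with each further application of $G$ until it
reaches $0$. Hence $G^{B+d}=0$.

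The same holds for any other set of $j$ non-zero roots, by renaming. Starting from any
generalized term, $B$ steps leave only terms of rank at most $j$, and $B+d$ more steps
leave only terms of rank less than $j$. This is $P(j,2B+d)$.
\end{proof}

\section{Wirings and Logarithmic Space}\label{sec-logspace}

Consider a non-deterministic logarithmic space machine whose runs all halt, and let
$\acc(W)$ and $\rej(W)$ count its accepting and rejecting runs on $W$. The functions
$\acc-\rej$ form the class $\GapL$. It contains the constants and the functions
$\acc$. It is closed under subtraction, and under sums and products of polynomially
many values $g(W,1),g(W,2),\dots$ of a function $g\in\GapL$~\cite{AO96}.

For $p$ a prime or $0$, the class $\CC_p$ consists of the languages
\[
\{W\mid g(W)\equiv0\pmod p\},\qquad g\in\GapL,
\]
where congruence modulo $0$ is equality. For $p=0$ this is the definition of $\CeqL$.
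For $p$ prime it gives $\ModL p$, since that class is closed under
complement~\cite{BDHM92}. Each $\CC_t$ is closed under intersection. We also use that
$\CC_+=\NLog$ is closed under complement~\cite{Imm88,Sze88}.

The Main Theorem is the conjunction of Theorems~\ref{thm-sound}
and~\ref{thm-complete}.

\subsection{Soundness of Observations}

\begin{thm}[space soundness]\label{thm-sound}
Let $\phi$ be a weakly balanced observation over $K$. Then $\lang(\phi)$ is a finite
intersection of languages from $\bigcup_{t\in T(K)}\CC_t$. If $\phi$ is deterministic,
then $\lang(\phi)\in\Log$.
\end{thm}

\begin{proof}
Proposition~\ref{prop-coeff}, applied to the coefficients of $\phi$, gives
$\lang(\phi)=\bigcap_i\lang(\chi_i(\phi))$. Each $\chi_i(\phi)$ is weakly balanced,
and it is deterministic if $\phi$ is. So we may assume that $K$ is $\BB B$ or a field.

For a word $W$ of length $n$, take two constants $\TT 0,\TT 1$ and set
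\[
F=(\TT 1\flow\TT 0)\ptensor\W+(\TT 0\flow\TT 1)\ptensor\phi.
\]
For $j\ge1$ we have
$F^{2j}=(\TT0\flow\TT0)\ptensor(\phi\W)^j+(\TT1\flow\TT1)\ptensor(\W\phi)^j$. So $F$ is
nilpotent if and only if $W\in\lang(\phi)$. The wiring $F$ is weakly balanced for the
levelling of $\phi$ shifted by one. Its parameter $h$ does not depend on $W$, and
$m=n+O(1)$.

By Theorem~\ref{thm-index}, we must decide whether $F^D(v)=0$ for all $D$-small terms
$v$, where $D$ is polynomial in $n$. The terms reached from these in at most $D$ steps
have skeletons of bounded size and counters bounded by a polynomial in $n$. They can be
stored in $O(\log n)$ bits. Logarithmic space suffices to enumerate the $D$-small terms
and to evaluate guards and updates.

\emph{Boolean coefficients.} The word is rejected if and only if some sequence of $D$
flows applies to some $D$-small term. The term and the sequence can be guessed step by
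step. So the complement of $\lang(\phi)$ is in \NLog, and hence so is $\lang(\phi)$.

\emph{Deterministic observations.} Here $F$ is deterministic too. To find the only term
in $F(v)$, if there is one, it is enough to know which sums of coefficients of $\phi$
vanish, and this is a fixed finite table. As $K$ has no zero divisors, $F^D(v)\neq0$ if
and only if this step can be repeated $D$ times from $v$. We try all the $D$-small terms
in turn.

\emph{Coefficients in a field of characteristic $p\ge0$.} The subfield generated by the
coefficients of $\phi$ is a finite extension of the fraction field of a polynomial ring
$A=(\BB Z/p\BB Z)[z_1,\dots,z_r]$. The regular representation embeds it into square
matrices of a fixed size over that fraction field. Choose a non-zero $q\in A$ that clears
the denominators of the matrices of all the coefficients of $\phi$. To a flow $f$ of $F$
with coefficient $\lambda$, attach the matrix of $q\lambda$, lifted to a matrix $Z_f$ over
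$\BB Z[z_1,\dots,z_r]$. These matrices come from a finite set that does not depend on $W$.
The coefficient of $w$ in $F^D(v)$ vanishes if and only if
\[
\sum_{f_D(\cdots f_1(v)\cdots)=w}Z_{f_D}\cdots Z_{f_1}\equiv0\pmod p.
\]
The entries of this sum have degree $O(D)$ in a fixed number of variables. Let $\iota$
range over the polynomially many choices of $v$, $w$, a matrix entry and a monomial. Let
$g(W,\iota)\in\BB Z$ be the corresponding coefficient.

The function $g$ is in $\GapL$. To see this, write each entry of each $Z_f$ as a sum of
monomials with coefficients $\pm1$, repetitions allowed. At each of $D$ steps, a machine
guesses a flow, the next matrix index and one of these monomials. It stores only the step
number, the current term, the current index, the accumulated exponents and the accumulated
sign. If the final data agree with $\iota$, it accepts or rejects according to the sign.
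Every other run splits into one accepting and one rejecting run.

Finally, $W\in\lang(\phi)$ if and only if all the $g(W,\iota)$ vanish modulo $p$. For
$p=0$ this says that $\sum_\iota g(W,\iota)^2=0$. For $p>0$ it says that
\[
1-\prod_\iota\bigl(1-g(W,\iota)^{p-1}\bigr)\equiv0\pmod p.
\]
In both cases $\lang(\phi)\in\CC_p$.
\end{proof}

The word representation of~\cite{ABPS14} is written slightly differently from $\W$. It is
also deterministic and keeps its variables in place, so the same proof applies to it.

\subsection{Completeness: Representing Clocked Automata as Wirings}

Two difficulties arise in the converse direction. Nilpotency involves all configurations,
including those that no legitimate run reaches. Moreover, two runs cancel only if they
reach the same term at the same time. A cyclic clock deals with both.

\begin{defi}[weighted automaton]
An \emph{automaton} has finitely many states and $H$ heads on the circular tape
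$\star\,\TT c_1\cdots\TT c_n$. Each of its finitely many transitions tests the state and
the $H$ scanned symbols, changes the state, moves each head by $-1$, $0$ or $1$, and has a
\emph{weight} in $K$. A \emph{configuration} consists of a state and the positions of the
heads. The operator $M_W$ maps a configuration to the weighted sum of its successors on
input $W$.
\end{defi}

\begin{lem}[clock]\label{lem-clock}
Consider a non-deterministic logarithmic space machine whose runs all halt, and let
$a,b\in K$. There is an automaton with weights in $\{1,a,b\}$ such that $M_W$ is nilpotent
if and only if $\lambda=\acc(W)\,a+\rej(W)\,b$ is nilpotent in $K$.
\end{lem}

\begin{proof}
We start from the classical simulation of logarithmic space by multi-head
automata~\cite{Har72}. It stores the work tape in the positions of finitely many heads. To
simulate a step, it chooses a transition of the machine and carries it out
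deterministically, so it preserves the number of runs. We obtain an automaton $A$, with
weights $1$, whose runs from the initial configuration have polynomial length. These runs
begin and end with all heads on $\star$. Among them, $\acc(W)$ end in a state $\TT{yes}$ and
$\rej(W)$ end in a state $\TT{no}$. In these two states we let $A$ idle.

Choose constants $c,e$ such that $\Theta=c(n+1)^e$ exceeds the length of these runs. Add a
clock with values in $\BB Z/\Theta\BB Z$. Its $e$ lower digits are the positions of $e$ new
heads, and its top digit, modulo $c$, is kept in the state. To subtract $1$, one decrements
each digit whose lower digits are all $0$. A head is at position $0$ exactly when it scans
$\star$. So a single transition can test whether the clock is $0$ and decrement it.

Every transition of the new automaton decrements the clock. If the clock is not $0$, the
transition also performs a step of $A$. If the clock is $0$, a transition exists only when
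the heads of $A$ all scan $\star$ and its state is $\TT{yes}$ or $\TT{no}$. This transition
returns $A$ to its initial state, with weight $a$ or $b$ respectively.

Let $v_0$ be the initial configuration of $A$ with clock $\Theta-1$. Then
$M_W^\Theta(v_0)=\lambda v_0$. Any configuration with clock $j$ is sent by $M_W^{j+1}$ to a
multiple of $v_0$. So $M_W$ is nilpotent exactly when $\lambda$ is.
\end{proof}

\begin{lem}[simulation]\label{lem-simul}
For every automaton there is an \Sobs{} $\phi$ such that, for all $W$, the wiring $\phi\W$
is nilpotent if and only if $M_W$ is. Its coefficients are $1$ or weights of the automaton,
and its permutations all have the same size.
\end{lem}

\begin{proof}
We first build a machine with $N=2H$ pointers that moves exactly one pointer at each step.
Pointer $i\le H$ stands for head $i$, and pointer $H+i$ is its \emph{companion}. The machine
works in rounds of $3N$ steps and keeps the step number in its state.
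\begin{itemize}
\item In the first $2N$ steps, each pointer in turn moves right and then left, and the
symbols under the heads are recorded in the state. The last of these steps selects an
applicable transition of the automaton, stores it in the state, and carries its weight.
\item In the next $N$ steps, each head gets two steps. If it has to move, its pointer and its
companion both move in the required direction. Otherwise its pointer moves right and then
left. The last step erases from the state everything but the new state of the automaton.
\end{itemize}
All the other weights are $1$. Let $P_W$ be the operator of this machine. A round preserves
the difference between the positions of a head and its companion. Therefore, on configurations
at the start of a round, $P_W^{3N}$ is a direct sum of copies of $M_W$, one for each vector of
differences. Every run of $3N$ steps passes through the start of a round, so $P_W$ is nilpotent
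if and only if $M_W$ is.

Each state $\TT q$ of the machine determines the pointer $i_{\TT q}$ to be moved and its
direction $\TT d_{\TT q}$. Write $\overline{\TT d}_{\TT q}$ for the opposite direction. Let
$w(\TT q,\TT c,\TT q')$ be the weight of passing to $\TT q'$ when this pointer arrives on the
symbol $\TT c$. Let $\sigma_{\TT q}$ be the permutation that exchanges $1$ and $i_{\TT q}$, and
write
\[
\langle\TT c,\TT d,\TT q;\vec u;t\rangle=
(\TT c\p\TT d\p\TT q)\p(u_{\sigma_{\TT q}(1)}\p\cdots\p u_{\sigma_{\TT q}(N)}\p t).
\]
We define the \Sobs
\[
\phi=\sum_{\TT q,\TT c,\TT q',\TT c'}w(\TT q,\TT c,\TT q')\,
\Bigl(\langle\TT c',\TT d_{\TT q'},\TT q';\vec x;y\rangle\flow
\langle\TT c,\overline{\TT d}_{\TT q},\TT q;\vec x;y\rangle\Bigr).
\]
Its image lies in the span of the vectors
$\mathbf e(\TT q,\vec u,t)=\sum_{\TT c}\langle\TT c,\TT d_{\TT q},\TT q;\vec u;t\rangle$, where
$\vec u$ and $t$ are closed. These vectors have disjoint supports.

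If $u_{i_{\TT q}}$ is not one of $\TT p_0,\dots,\TT p_n$, then $\W$ sends
$\mathbf e(\TT q,\vec u,t)$ to $0$. Otherwise exactly one summand survives, and
\[
\phi\W\,\mathbf e(\TT q,\vec u,t)=
\sum_{\TT q'}w(\TT q,\TT c,\TT q')\,\mathbf e(\TT q',\vec u\,',t),
\]
where $\vec u\,'$ is $\vec u$ after the move and $\TT c$ is the symbol reached. So for each $t$,
the wiring $\phi\W$ acts as $P_W$ on the vectors in which all the $u_i$ are among
$\TT p_0,\dots,\TT p_n$. It sends the other vectors to $0$ within $3N$ steps, because every
pointer is moved during any $3N$ consecutive steps. By Lemma~\ref{lem-faithful}, $\phi\W$ is
nilpotent if and only if $P_W$ is.
\end{proof}

\begin{thm}[space completeness]\label{thm-complete}
Let $K\neq0$. Every finite intersection of languages from $\bigcup_{t\in T(K)}\CC_t$ is
recognized by an \Sobs{} over $K$. Every language in \Log{} is recognized by an isometric, hence
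deterministic, \Sobs{} over $K$.
\end{thm}

\begin{proof}
Let $L\in\CC_t$ with $t\in T(K)$. By the two lemmas, it is enough to find a machine and
$a,b\in K$ such that $\lambda=\acc(W)\,a+\rej(W)\,b$ is nilpotent exactly when $W\in L$.

\emph{Type $+$.} Take a non-deterministic machine for the complement of $L$, with $a=1$ and
$b=0$. No positive integer vanishes in $K$, since $K$ is not a ring. So $\lambda$ is nilpotent if
and only if $\acc(W)=0$.

\emph{Type $0$.} Take a machine such that $W\in L$ if and only if $\acc(W)=\rej(W)$. Take $a$ as
in Definition~\ref{def-types} and $b=-a$. Then $\lambda^2=(ja)^2$ with $j=|\acc(W)-\rej(W)|$, and
this is nilpotent if and only if $j=0$.

\emph{Type $p$.} Take a machine such that $W\in L$ if and only if $\acc(W)\equiv\rej(W)$ modulo
$p$. Take $a$ as in Definition~\ref{def-types} and $b=(p-1)a$. Then $\lambda=ja$ for a natural
number $j\equiv\acc(W)-\rej(W)$. If $p$ divides $j$, then $\lambda$ is nilpotent. Suppose that $p$
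does not divide $j$ and that $\lambda$ is nilpotent. Choose $i$ with $(ja)^i=(pa)^i=0$, and
$u,v\in\BB N$ with $uj^i=1+vp^i$. Multiplying by $a^i$ gives $0=a^i$, a contradiction.

For intersections, let $\phi_1$ and $\phi_2$ be \Sobs s with disjoint sets of states. Since $\W$
does not change the state, $((\phi_1+\phi_2)\W)^j=(\phi_1\W)^j+(\phi_2\W)^j$ for $j\ge1$. The two
summands share no flow, so $\lang(\phi_1+\phi_2)=\lang(\phi_1)\cap\lang(\phi_2)$.

The last statement is proved for $K=\BB C$ in~\cite[Section~3.2]{AB18}. If $\phi$ is isometric,
then $(\phi\W)^j$ maps each closed term to $0$ or to a single term with coefficient $1$, in a way
that does not depend on $K$. So $\phi$ recognizes the same language over every non-zero semiring.
\end{proof}

\subsection{Partial Isometries}

Let $R$ be a subring of $\BB C$ closed under conjugation. For a wiring made of reversible flows,
$\phi^\dagger$ is obtained by exchanging heads with bodies and conjugating the coefficients. It is
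the adjoint of $\phi$ for the inner product that makes closed terms orthonormal. Such a wiring is a
\emph{partial isometry} if $\phi\phi^\dagger\phi=\phi$.

Isometric wirings are partial isometries, and one may ask whether this equation alone accounts for
the \Log{} bound. The answer depends on $R$. The ring $R$ is called \emph{kind}~\cite{Car18,Ste23}
if, whenever $\sum_i|r_i|^2=1$ with $r_i\in R$, only one $r_i$ is non-zero. For example, $\BB Z$ and
$\BB Z[i]$ are kind, and no ring containing $1/2$ is.

\begin{thm}[partial isometries]
The weakly balanced observations over $R$ that are partial isometries recognize exactly \Log{} if
$R$ is kind, and exactly $\CeqL$ otherwise. The same holds for \Sobs s.
\end{thm}

\begin{proof}
Let $R$ be kind and let $\phi$ be a partial isometry. Then $\phi^\dagger\phi$ is a self-adjoint
idempotent, so for every closed term $v$
\[
1=\|\phi(v)\|^2+\|v-\phi^\dagger\phi(v)\|^2.
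\]
Hence $\phi(v)$ has at most one non-zero coordinate, and $\phi$ is deterministic.
Theorems~\ref{thm-sound} and~\ref{thm-complete} give the result.

Suppose now that $\sum_i|r_i|^2=1$ with $r_1r_2\neq0$. The upper bound is Theorem~\ref{thm-sound}.
For the lower bound we adapt to $R$ the construction of Halmos and McLaughlin~\cite{HM63}, which
completes a contraction into a partial isometry.

Let $L\in\CeqL$. Lemmas~\ref{lem-clock} and~\ref{lem-simul}, with $a=1$ and $b=-1$, give
$L=\lang(\phi)$ for an \Sobs{} $\phi=u_1+\dots+u_J$. Each $u_j$ is plus or minus a flow whose
permutation is in $\mathfrak S_N$. Let $\Pi$ be the sum of the flows
$(\TT c\p\TT d\p\TT q\flow\TT c\p\TT d\p\TT q)\ptensor[\mathrm{id}_N]$, over all symbols, directions
and states of $\phi$. Each $\Pi-u_j^\dagger u_j$ is a self-adjoint idempotent, and
\[
\phi^\dagger\phi+\sum_{i<j}(u_i-u_j)^\dagger(u_i-u_j)+J\sum_j(\Pi-u_j^\dagger u_j)=J^2\,\Pi.
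\]
Put $\rho=r_1^{J^2-1}r_2\neq0$. In the expansion of $1=(\sum_i|r_i|^2)^{J^2}$, the term $|\rho|^2$
occurs at least $J^2$ times. So $1-J^2|\rho|^2$ is a sum of terms $|z|^2$ with $z\in R$. Multiplying
the displayed identity by $|\rho|^2$ and adding the terms $|z|^2\,\Pi$, we obtain
\[
\Pi=|\rho|^2\phi^\dagger\phi+\sum_l g_l^\dagger g_l
\]
for finitely many \Sobs s $g_l=\Pi g_l\Pi$ over $R$.

For each $l$ take a new copy of the set of states. Let $g_l'$ be $g_l$ with the states in its heads
replaced by their copies. Then $\psi=\rho\phi+\sum_lg_l'$ satisfies $\psi^\dagger\psi=\Pi$ and
$\psi\Pi=\psi$, so it is a partial isometry. No body mentions a new state, so $\psi\W g_l'=0$. Since
also $\Pi\psi=\rho\phi$, we get
\[
(\psi\W)^{j+1}=\psi\W(\rho\phi\W)^j\qquad\text{and}\qquad
\Pi(\psi\W)^{j+1}=(\rho\phi\W)^{j+1}.
\]
Therefore $\lang(\psi)=\lang(\phi)=L$.
\end{proof}

\subsection{From Counters to Stacks}

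Definition~\ref{def-weak} lets a single unary symbol preserve levels. This cannot be improved.

\begin{prop}[two unary symbols]
If two unary symbols $\TT s_0,\TT s_1$ are allowed to preserve levels, then some concrete
observation satisfying the balance condition recognizes an undecidable language.
\end{prop}

\begin{proof}
A term $z\p z'$ now holds two stacks of bits. Eight flows, such as $\TT s_0(z)\p z'\flow z\p z'$,
push or pop a given bit on a given stack. Call \emph{program} a finite directed graph whose vertices
are labelled by these flows. Call it \emph{bounded} if there is a bound on the length of the paths
along which the product of the labels is defined.

Hooper~\cite{Hoo66} proved that it is undecidable whether a Turing machine has an infinite run from
some configuration, the tape contents being arbitrary. By K\"onig's lemma, such a run exists if and
only if there are runs of unbounded length. Code the tape symbols by blocks of bits of equal length,
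and the two halves of the tape by the two stacks. Each transition becomes finitely many chains of
pops and pushes. The resulting program is bounded if and only if the machine has no infinite run. So
boundedness is undecidable.

Write a program as a word with one letter for each vertex, giving its label, followed by the
adjacency matrix. A successor of a vertex can be guessed and checked in logarithmic space. So there
is an automaton that, started with its first head on a vertex and the others on $\star$, runs in
polynomial time and behaves as follows. It can reach $\TT{yes}$, with the other heads back on
$\star$, exactly when its first head ends on a successor of that vertex.

Add a clock as in Lemma~\ref{lem-clock}, with one change. The transition at clock $0$ now has weight
$1$ and requires the state $\TT{yes}$, the first head on a label, and the other heads on $\star$.
Apply Lemma~\ref{lem-simul}, and replace each state $\TT q$ by $\TT q\p z\p z'$ in the resulting
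flows. Finally, let the flows that select the transition at clock $0$ perform on $z\p z'$ the
operation scanned by the first head. The levelling used for \Sobs s still applies.

This observation $\phi$ is concrete, so over $\BB C$ nothing cancels. Thus $\phi\W$ is nilpotent if
and only if its runs have bounded length. Every long enough run performs a transition at clock $0$
within a bounded number of steps. From then on it follows a path of the program, executing one label
every $3N\Theta$ steps. Every path whose product is defined is followed by some run. So $\phi$
accepts the code of a program if and only if the program is bounded.
\end{proof}

\section*{Conclusion}

\subsection*{Related Works}
Observations and acceptance by nilpotency are due to Girard~\cite{Gir12}, and were developed in
operator algebras by Aubert and Seiller~\cite{AS16}. The closest works are~\cite{AB18,ABPS14}. We
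take from them the representation of words, the notions of balance and separation, the encoding of
pointer moves, and completeness for \Log. Turning rejection into a restart is also an idea
of~\cite{AS16,AB18}. The clock makes all the restarts simultaneous. Aubert, Bagnol and
Seiller~\cite{ABS16} showed that adding one stack to balanced observations characterizes polynomial
time. Seiller~\cite{Sei20} characterized probabilistic classes by graphings with non-negative
weights, under a different acceptance condition.

The induction in Theorem~\ref{thm-index} is inspired by Rackoff's induction on the number of large
counters~\cite{Rac78}. It is known that uniform versions of termination problems can be decidable for
counter machines: see Kari and Ollinger~\cite{KO08}, and Dudenhefner~\cite{Dud22} for uniform
mortality with two counters. These results concern runs without weights. With cancellation, a
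nilpotent wiring may have infinite runs, which is why our proof bounds dimensions and not lengths of
runs.

The appearance of $\CeqL$ agrees with the theorem of Hoang and Thierauf~\cite{HT03} that verifying
the characteristic polynomial of an integer matrix is complete for this class. The construction of a
Boolean morphism in Proposition~\ref{prop-coeff} is a localized form of the fact that a semiring
without $-1$ maps to $\BB B$, found in Borger and Grinberg~\cite{BG16}. In polynomial time, Eiter and
Kiesel~\cite{EK23} derive hardness results from a similar division of semirings into Boolean, modular
and counting behaviours.

\subsection*{Future Directions}
The classification turns comparisons between coefficients into comparisons between standard classes.
For instance, complex coefficients can always be eliminated from \Sobs s if and only if
$\NLog=\CeqL$. We prove no separation between these classes.

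Two questions remain. The degree of the polynomial in Theorem~\ref{thm-index} grows quickly with $h$,
and we do not know its optimal value. Also, a single stack lies between the counters treated here and
the two stacks that give undecidability. It would be interesting to know which class the observations
of~\cite{ABS16} recognize when their coefficients can cancel.

\end{document}
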